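\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{semlem}{Semicontinuity lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\crit}{Crit}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\bR{\boldsymbol{R}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\let\ov\overline

\begin{document}

\title[Semicontinuity by classical Hodge theory]{Semicontinuity of the spectrum at infinity\\ by classical Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of N\'emethi and Sabbah on the semicontinuity of the spectrum at infinity in families of weakly tame functions. It applies classical Hodge theory to each fibre, and needs neither mixed Hodge modules nor limit mixed Hodge structures.
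\end{abstract}
\maketitle

\section*{Introduction}
Consider a regular function $f$ with isolated critical points on an affine manifold $U$ of pure dimension $n\geq1$, and write $\mu$ for the sum of its Milnor numbers.

The function is \emph{cohomologically tame} if there are an open embedding $j:U\hookrightarrow\ov U$ in a quasi-projective variety and a proper extension $\ov f:\ov U\to\CC$ such that, along every fibre of $\ov f$, the vanishing cycles of $j_!\QQ_U$ are supported in $U$. By duality the same then holds for $\bR j_*\QQ_U$. It is \emph{M-tame} if, for some closed embedding of $U$ in an affine space, the squared distance $\delta$ to some point has the following property: for each disc $\Delta\subset\CC$ there is an $R$ such that the fibres of $f$ over $\Delta$ are transversal to all spheres $\delta=r$ with $r\geq R$. Following \cite{NS}, we call $f$ \emph{weakly tame} when one of these two conditions holds.

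\medskip
We recall the definition of the spectrum at infinity from \cite{Sab06,NS}. Put $d_f=d-\tau\,df\wedge$ and $\nabla=\tau\partial_\tau-\tau f$. These operators commute, so $\nabla$ acts on the Gauss--Manin system
$$
G=\Omega^n(U)[\tau,\tau^{-1}]\big/d_f\,\Omega^{n-1}(U)[\tau,\tau^{-1}].
$$
Let $G_p$ be the image in $G$ of the forms of degree $\leq p$ in $\tau$; thus $G_0$ is the Brieskorn lattice. The step $V_\alpha$ of the Malgrange--Kashiwara filtration is the unique finitely generated $\nabla$-stable $\CC[\tau]$-submodule of $G$ such that $V_\alpha[\tau^{-1}]=G$ and the eigenvalues of $-\nabla$ on $V_\alpha/\tau V_\alpha$ lie in $]\alpha-1,\alpha]$. One has $\tau V_\alpha=V_{\alpha-1}$, and the jumps of $V_\bullet$ are the integral translates of these eigenvalues. The multiplicities $\nu_\beta(f)$ of the spectrum and the numbers $\Sigma_\gamma(f)$ are defined by
$$
\sum_{\beta\leq\alpha}\nu_\beta(f)=\dim\frac{V_\alpha\cap G_0}{V_\alpha\cap G_{-1}},
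\qquad
\Sigma_\gamma(f)=\sum_{\gamma<\beta\leq\gamma+1}\nu_\beta(f).
$$
They do not change when a constant is added to $f$.

\medskip
Now let $S$ be a small disc centred at $0$ and let $\cU\to S$ be a smooth affine family. By this we mean that $\cU$ is smooth over $S$ and is defined in some $\CC^N\times S$ by polynomials with coefficients holomorphic on $S$. A further polynomial $f$ of this kind gives an analytic family of regular functions $f_s:\cU_s\to\CC$.

\begin{theo}[N\'emethi--Sabbah \cite{NS}]
If all the functions $f_s$ are weakly tame, then for $s$ close enough to $0$ the inequality $\Sigma_\gamma(f_0)\leq\Sigma_\gamma(f_s)$ holds for every $\gamma\in\QQ$.
\end{theo}

This is the global counterpart of the theorem of Varchenko \cite{Var} and Steenbrink \cite{Ste}. The only proof of the full statement known to us is that of \cite{NS}. It rests on the comparison of the Brieskorn lattice with the limit mixed Hodge structure at infinity \cite{Sab97,Sab06}, which has to be extended to M-tame functions and made equivariant. It also needs Thom--Sebastiani theorems for tameness and for the spectrum, and nearby cycles of mixed Hodge modules. There are topological proofs for certain classes of polynomials \cite{BN,BNR}, but they only see the spectrum modulo $2$. A related inequality for the general fibre of a polynomial is obtained in \cite{MM}, again with mixed Hodge modules.

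We use none of these results. In \S\S\ref{sectame}--\ref{secspec} we identify $\Sigma_\gamma(f)$, for general $\gamma$, with a Hodge number of a cyclic cover of $U-f^{-1}(0)$, in a part of the cohomology where every class has a compactly supported representative. Such a number is the rank of a matrix of integrals. In \S\ref{secsemi} we show that this matrix is continuous at $s=0$, because harmonic forms minimize the $L^2$ norm. The theorem follows in \S\ref{secproof}. Besides resolution of singularities and standard topology, we only need the Hodge theorem and Deligne's Hodge theory of smooth varieties.

Several ingredients are borrowed. Adjoining a $k$th root of $f$ is Varchenko's idea \cite{Var}, and the formula of \S\ref{secspec} is a variant of the one behind \cite[\S4]{NS} (see also \cite{QZ}); our contribution there is a direct proof. The complexes in that proof are versions of Yu's \cite{Yu}, whose relation to the $V$-filtration is studied in \cite{SY}. The map to forms with poles is the formal Mellin transform familiar from Dwork's theory \cite{Katz}, and Mellin transforms of $G$ appear in \cite{Sab06}. Finally, \S\ref{secsemi} is in the spirit of the classical fact that the image of $H^n_c\to H^n$ is carried by $L^2$ harmonic forms \cite{And}.

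Cohomology has complex coefficients throughout.

\section{Weakly tame functions}\label{sectame}
Let $f:U\to\CC$ be weakly tame. Choose a smooth projective $X\supset U$ such that $D=X-U$ is a simple normal crossing divisor and $f$ extends to a morphism $X\to\PP^1$. Let $P=\sum e_iP_i$ be its divisor of poles and let $e$ be a common multiple of the $e_i$. All but finitely many fibres of $X\to\PP^1$ are smooth and transversal to the strata of $D$. In this section and the next we assume that the fibre $Z$ over $0$ is one of these.

Fix a rational number $a=\ell/k\in{}]0,1[$ with $ae\notin\ZZ$, and put
$$
Y=\{(x,z)\in U\times\CC^*\mid z^k=f(x)\}.
$$
A subscript $a$ will denote the part of the cohomology of $Y$ on which $z\mapsto\zeta z$ acts by $\zeta^{-\ell}$ for all $k$th roots of unity $\zeta$. This is the cohomology of $U-Z$ with coefficients in $f^{-1}L$, where $L$ is the local system on $\CC^*$ defined by $d-a\,dt/t$. Tameness will enter only through the following lemma.

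\begin{lem}
The map $H^i_c(Y)_a\to H^i(Y)_a$ is bijective for all $i$. These spaces vanish for $i\neq n$ and have dimension $\mu$ for $i=n$.
\end{lem}

\begin{proof}
Put $K_!=\bR f_!\CC_U$ and $K_*=\bR f_*\CC_U$. We claim that $K_!\to K_*$ induces an isomorphism on vanishing cycles at every $c\in\CC$, both sides being the sum of the reduced cohomologies of the Milnor fibres at the critical points over $c$. In the cohomologically tame case this holds because vanishing cycles commute with the proper direct image $\bR\ov f_*$. In the M-tame case take a disc $\Delta$ around $c$. For large $R$ the map $(f,\delta)$ is a proper submersion over $\Delta\times{}]R,\infty[$, hence a trivial fibration. Replacing $]R,\infty[$ by $]R,\infty]$, we get a proper topological extension of $f$ over $\Delta$ which is a product near the added points, and the same argument applies.

The map in the lemma is the composite
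$$
H^i_c(\CC^*,K_!\otimes L)\longrightarrow H^i_c(\CC^*,K_*\otimes L)\longrightarrow H^i(\CC^*,K_*\otimes L).
$$
By the claim, the cone of $K_!\to K_*$ has constant cohomology sheaves on $\CC$. As $H^\bullet_c(\CC^*,L)=0$, the first arrow is bijective. Since $ae\notin\ZZ$, the local system $f^{-1}L$ has nontrivial monodromy around each component of $Z+P$. By the K\"unneth formula, its derived direct image on $X$ has zero stalks along $Z+P$. By properness, the derived direct image of $K_*\otimes L$ on $\PP^1$ then has zero stalks at $0$ and $\infty$, so the second arrow is bijective.

As $Y$ is smooth and affine, $H^i(Y)=0$ for $i>n$ and $H^i_c(Y)=0$ for $i<n$, which gives the vanishing. Finally, $\CC^*$ has Euler characteristic $0$, so that of $H^\bullet_c(\CC^*,K_!\otimes L)$ is minus the sum of those of the vanishing cycles at the points $c\neq0$. This is $(-1)^n\mu$, because $0$ is not a critical value.
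\end{proof}

\section{Hodge numbers and the spectrum at infinity}\label{secspec}
We keep the notation of \S\ref{sectame} and denote the Hodge filtration by $F$.

\begin{prop}
The spectrum of $f$ lies in $\frac1e\ZZ$, and for every $p\in\ZZ$
$$
\sum_{\beta\leq a+p}\nu_\beta(f)=\dim F^{n-p}H^n(Y)_a.
$$
In particular $\Sigma_{a+p-1}(f)=\dim\gr_F^{n-p}H^n(Y)_a$.
\end{prop}

We work with algebraic sheaves on $X$ and put
$$
A^q_m=\Omega^q_X(\log D)(\lfloor aP\rfloor+mP)\qquad(m\in\ZZ).
$$
Two classical facts on logarithmic complexes will be used.

\smallskip
(A) The complex $\Lambda^\bullet=\Omega^\bullet_X(\log(D+Z))(\lfloor aP\rfloor-Z)$, with differential $d-a\,df/f$, has all its residues in $[0,1[$. It is therefore the logarithmic de~Rham complex of the canonical extension of $f^{-1}L$. By Deligne's theory applied to the cyclic cover, $\HH^i(X,\Lambda^\bullet)=H^i(Y)_a$, and $\HH^i(X,\Lambda^{\geq q})$ maps isomorphically onto $F^qH^i(Y)_a$ (see \cite[3.2.13]{Del71}, \cite[\S3]{EV}, \cite{Tim}).

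\smallskip
(B) Let $B$ be a divisor supported on $D$, with multiplicity $b$ along a component $D_1=\{x_1=0\}$. Let $\eta$ be a closed logarithmic $1$-form with residue $r$ along $D_1$. Give $\Omega_X^\bullet(\log D)(B)/\Omega_X^\bullet(\log D)(B-D_1)$ the differential $d-\eta\wedge$. By Cartan's formula, contraction with $x_1\partial_{x_1}$ is locally a homotopy between $0$ and multiplication by $-(b+r)$. So this complex is acyclic if $b+r\neq0$.

\begin{proof}[Proof of the proposition]
Consider the complex $C$, with differential $d_f$, and its subcomplexes $C_p$ given by
$$
C^q=\bigoplus_{m\geq0}A^q_m\tau^m,\qquad C_p^q=\bigoplus_{0\leq m\leq p+q-n}A^q_m\tau^m.
$$
Both $\tau$ and $\nabla$ send $C_p$ to $C_{p+1}$, and $C_p=0$ for $p<0$. Put $E_p=\HH^n(X,C_p)$ and $E=\HH^n(X,C)=\varinjlim E_p$. Restriction to the affine set $U$ gives a map $E\to G$ which commutes with $\tau$ and $\nabla$ and sends $E_p$ to $G_p$. We shall compute $\dim E_p/E_{p-1}$ and then identify $E_p$ with $V_a\cap G_p$.

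\medskip
\emph{Step 1: an exact sequence.}
Let $M_p$ be the complex with differential $d-a\,df/f$ whose term of degree $q$ is $A_0^q((p+q-n)Z)$ for $q\geq n-p$, and $0$ otherwise. As in \cite[II.3.13]{Del70}, the inclusion $\Lambda^{\geq n-p}\subset M_p$ is a quasi-isomorphism. Indeed, with $q=n-p$, the quotient $M_p/M_{p-1}$ is
$$
A_0^q\longrightarrow A_0^{q+1}(Z)|_Z\longrightarrow A_0^{q+2}(2Z)|_Z\longrightarrow\cdots,
$$
the arrows being nonzero multiples of $df/f\wedge$. Since $df$ is part of a local basis of $\Omega^1_X(\log D)$ along $Z$, this is a resolution of the kernel $\Lambda^q$ of its first arrow.

The formula $\omega\tau^m\mapsto\Gamma(a+m)f^{-m}\omega$ defines a morphism of complexes $C_p\to M_p$, because $\Gamma(a+m+1)=(a+m)\Gamma(a+m)$. For the same reason it kills
$$
(\nabla+a)(\omega\tau^m)=(a+m)\,\omega\tau^m-f\omega\,\tau^{m+1}.
$$
As $a+m\neq0$, the map $\nabla+a:C^q_{p-1}\to C^q_p$ is injective, and its image is complementary to the last summand of $C_p^q$. That summand maps isomorphically onto $M_p^q$, since the divisor of $f$ is $Z-P$. We thus have an exact sequence
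$$
0\longrightarrow C_{p-1}\xrightarrow{\ \nabla+a\ }C_p\longrightarrow M_p\longrightarrow0.
$$
By (A) and the lemma of \S\ref{sectame}, $M_p$ has hypercohomology only in degree $n$. By induction on $p$ so does $C_p$, and we get exact sequences
\begin{equation}\tag{$*$}
0\longrightarrow E_{p-1}\xrightarrow{\ \nabla+a\ }E_p\longrightarrow F^{n-p}H^n(Y)_a\longrightarrow0.
\end{equation}
The inclusions of complexes map the sequence for $p$ to that for $p+1$, injectively on the last term. By the snake lemma and induction, the maps $E_p\to E_{p+1}$ are injective, and so are the maps
\begin{equation}\tag{$**$}
\nabla+a:E_p/E_{p-1}\longrightarrow E_{p+1}/E_p.
\end{equation}
Moreover $E_p/E_{p-1}=\HH^n(X,C_p/C_{p-1})$, and by $(*)$ this space has the same dimension as $F^{n-p}H^n(Y)_a$.

\medskip
\emph{Step 2: $E$ embeds in $G$, and $E\cap G_p=E_p$.}
Since the critical points are isolated, the Koszul complex $(\Omega^\bullet(U),df\wedge)$ is exact in degrees $<n$, and its top cohomology $J$ has dimension $\mu$. It follows that a $d_f$-exact $n$-form of degree $\leq p$ in $\tau$ has a primitive of degree $<p$. Indeed, if a primitive has degree $m\geq p$, its leading term is of the form $df\wedge\xi\,\tau^m$, and adding $d_f(\xi\tau^{m-1})$ removes it. Hence $G_p/G_{p-1}=J\tau^p$.

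Let $\rho_p:E_p/E_{p-1}\to G_p/G_{p-1}$ be induced by restriction. For $p\geq n$, the restriction of $C_p/C_{p-1}$ to $U$ is the whole Koszul complex, which is exact on $U-\crit f$. The Mayer--Vietoris sequence of $X=U\cup(X-\crit f)$ then shows that $\rho_p$ is onto. Its source and target both have dimension $\mu$, by Step~1 and the lemma of \S\ref{sectame}. So $\rho_p$ is bijective for $p\geq n$. Since $\rho_{p+1}\circ(\nabla+a)=(\nabla+a)\circ\rho_p$ and $(**)$ is injective, descending induction shows that every $\rho_p$ is injective. This proves both assertions.

\medskip
\emph{Step 3: $E=V_a$.}
For $p\geq n$, the bijectivity of $\rho_p$ and $\rho_{p+1}$ gives $E_{p+1}=E_p+\tau E_p$. So $E$ is generated over $\CC[\tau]$ by the finite dimensional space $E_n$.

Next, $E[\tau^{-1}]$ is the $n$th hypercohomology of $(\Omega_X^\bullet(\log D)[\tau,\tau^{-1}],d_f)$ on $X-P$. By (B), with $\eta=\tau\,df$, $r=0$ and $b>0$, it does not change if we allow arbitrary poles along $D$. Thus $E[\tau^{-1}]=G$.

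It remains to show that the eigenvalues of $-\nabla$ on $E/\tau E=\HH^n(X,C/\tau C)$ lie in $I={}]a-1,a]\cap\frac1e\ZZ$. For $\lambda\in\CC-I$ we check that $\nabla+\lambda$ is a quasi-isomorphism of $C/\tau C$. On the subcomplex $A^\bullet_{-1}\tau^0$ it is multiplication by $\lambda$, which is nonzero as $0\in I$. The quotient by this subcomplex is
$$
\bigoplus_{m\geq0}(A^\bullet_m/A^\bullet_{m-1})\,\tau^m,
$$
and $\tau f$ maps each summand isomorphically onto the next. So $\nabla+\lambda$ is injective on this quotient, and its cokernel is identified with the first summand $A^\bullet_0/A^\bullet_{-1}$. For $\omega$ in this summand we have $\tau f\omega\equiv\lambda\omega$ in the cokernel, so the differential becomes $d-\lambda\,df/f$. Pass from $\lfloor aP\rfloor$ to $\lfloor aP\rfloor-P$ by subtracting one component at a time. When $P_i$ is subtracted, its multiplicity $b$ satisfies $b/e_i\in I$, while $\lambda\,df/f$ has residue $-\lambda e_i$ along $P_i$. By (B), the cokernel is acyclic.

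\medskip
Thus $E=V_a$, and the jumps of $V_\bullet$ lie in $\frac1e\ZZ$. By Step~2, multiplication by $\tau^p$ identifies $(V_{a+p}\cap G_0)/(V_{a+p}\cap G_{-1})$ with $E_p/E_{p-1}$, whose dimension was found in Step~1.
\end{proof}

\begin{rem}
No finiteness or duality theorem for the Brieskorn lattice was used. The proof itself shows, for both kinds of tameness, that the filtration $V_\bullet$ exists and that $\sum_\beta\nu_\beta(f)=\mu$.
\end{rem}

\section{Semicontinuity of Hodge numbers}\label{secsemi}
Let $Y$ be any affine manifold of pure dimension $n$ and $\ov Y$ a smooth projective compactification. By \cite[3.2.17]{Del71}, the image of $H^n(\ov Y)$ in $H^n(Y)$ is the pure Hodge structure $W_nH^n(Y)$. Its component of type $(q,n-q)$ is the image of $H^{q,n-q}(\ov Y)$, is independent of $\ov Y$, and embeds in $\gr_F^qH^n(Y)$. The map $H^n_c(Y)\to H^n(Y)$ factors through $H^n(\ov Y)$, so we may project onto this component. We obtain a map
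$$
T^q:H^n_c(Y)\longrightarrow H^n(Y)
$$
which is independent of $\ov Y$ and commutes with the automorphisms of $Y$.

\begin{semlem}
Let $\cY\to S$ be a smooth affine family with fibres $Y_s$ of pure dimension $n$. Let a finite abelian group act on $\cY$ over $S$, algebraically on each fibre, and let $\chi$ be a character of this group. If $H^n_c(Y_0)_\chi\to H^n(Y_0)_\chi$ is onto, then for all $q$ and all small $s$
$$
\dim\gr_F^qH^n(Y_0)_\chi\leq\dim\gr_F^qH^n(Y_s)_\chi.
$$
\end{semlem}

\begin{proof}
Choose an invariant $C^\infty$ horizontal distribution on $\cY$. Parallel transport along the rays of $S$ identifies each relatively compact open set $O\subset Y_0$ with an open subset of $Y_s$, for $s$ small enough depending on $O$. These identifications are compatible with each other and with the group action. In particular a compactly supported form on $Y_0$ may be regarded as a form on $Y_s$ for small $s$. Write $T_s^q$ for the map $T^q$ of $Y_s$. We claim that, for closed compactly supported $n$-forms $u,v$ on $Y_0$,
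\begin{equation}\tag{$\dagger$}
\lim_{s\to0}\int_{Y_s}T^q_s[u]\wedge v=\int_{Y_0}T^q_0[u]\wedge v.
\end{equation}
The lemma follows from this. Indeed, by assumption the rank of $T_0^q$ on $H^n_c(Y_0)_\chi$ is $r=\dim\gr_F^qH^n(Y_0)_\chi$. By Poincar\'e duality there are such forms $u_1,\dots,u_r$ of character $\chi$, and $v_1,\dots,v_r$, for which the matrix $\bigl(\int T_s^q[u_i]\wedge v_j\bigr)$ is invertible at $s=0$. By $(\dagger)$ it stays invertible for small $s$, so $T^q_s$ has rank at least $r$ on $H^n_c(Y_s)_\chi$.

\medskip
To prove $(\dagger)$ we first choose metrics. Resolve the projective closure of $Y_0$ by blowing up centres at infinity, so as to get a smooth $\ov Y_0$ with normal crossing boundary. A large multiple of the pull-back of the hyperplane at infinity, minus a suitable exceptional divisor, is ample and effective, with support equal to the boundary. So there is an embedding $\ov Y_0\subset\PP^M$ with $Y_0=\ov Y_0\cap\CC^M$. Give $\ov Y_0$ the Fubini--Study form $\omega_{\rm FS}$.

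The inclusion $Y_0\to\CC^M$ is the restriction of a polynomial map $g$ on the affine space containing all the $Y_s$. For each $s\neq0$, take any smooth projective $\ov Y_s\supset Y_s$ on which $g$ extends to a morphism to $\PP^M$. Give it the K\"ahler form $g^*\omega_{\rm FS}+\omega_s$, where $\omega_s$ is any K\"ahler form on $\ov Y_s$, scaled to have Euclidean norm at most $|s|$ on the compact set $\{y\in Y_s:\|y\|\leq1/|s|\}$. On each $O$, the complex structure and the metric of $\ov Y_s$ then converge uniformly to those of $\ov Y_0$ as $s\to0$.

\medskip
Let $h_s=\sum_qh_s^q$ be the harmonic form on $\ov Y_s$ cohomologous to $u$, with $h_s^q$ of type $(q,n-q)$. Each $h_s^q$ is closed and represents $T^q_s[u]$ on $Y_s$. For the $L^2$ norms on $\ov Y_s$ we have
$$
\|h_s^q\|\leq\|h_s\|\leq\|u\|\leq\kappa,
$$
with $\kappa$ independent of $s$, because $u$ has compact support. So every sequence $s\to0$ has a subsequence along which each $h_s^q$ converges weakly in every $L^2(O)$ to a form $h^q$ on $Y_0$. This form is closed as a current on $Y_0$. By the convergence of the complex structures and of the metrics, it has type $(q,n-q)$ and its $L^2$ norm on $\ov Y_0$ is at most $\kappa$.

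The usual cut-off argument shows that $h^q$ is also closed on $\ov Y_0$. The function $\varphi=\log\log(3+\|g\|^2)$ is proper on $Y_0$. Near a point where the boundary is $\prod x_i=0$, the norm of $d\varphi$ is at most a constant times $\sum\bigl|x_i\log|x_i|\bigr|^{-1}$, so $d\varphi$ is square integrable. Put $\psi_m=\psi(\varphi-m)$, where $\psi$ is smooth, equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. Then $\psi_m$ has compact support in $Y_0$, tends to $1$ boundedly, and $\|d\psi_m\|\to0$. For a smooth $(n-1)$-form $\xi$ on $\ov Y_0$ we get
$$
\int h^q\wedge d\xi=\lim_m\int h^q\wedge\psi_m\,d\xi=-\lim_m\int h^q\wedge d\psi_m\wedge\xi=0.
$$
Thus $h^q$ defines a class in $H^{q,n-q}(\ov Y_0)$.

Finally, for every closed compactly supported $n$-form $w$ on $Y_0$,
$$
\sum_q\int h^q\wedge w=\lim\int h_s\wedge w=\int u\wedge w.
$$
By Poincar\'e duality $\sum_q[h^q]=[u]$ in $H^n(Y_0)$, whence $[h^q]=T^q_0[u]$. Since $\int h_s^q\wedge v$ tends to $\int h^q\wedge v$, we obtain $(\dagger)$ along a subsequence of any sequence $s\to0$. This proves $(\dagger)$.
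\end{proof}

\section{Proof of the theorem}\label{secproof}
After shrinking $S$, one integer $e$ serves in \S\ref{sectame} for all the $f_s$. Indeed, resolution of singularities over the field $\CC\{s\}[s^{-1}]$ gives a compactification of the generic fibre of the required kind. It is defined by finitely many meromorphic germs, so for small $s\neq0$ it specializes to such a compactification of $(\cU_s,f_s)$, with the same multiplicities of poles. We compactify $(\cU_0,f_0)$ separately and let $e$ be a common multiple of all these multiplicities.

By the proposition of \S\ref{secspec}, all the spectra lie in $\frac1e\ZZ$. So each function $\gamma\mapsto\Sigma_\gamma(f_s)$ is constant on the intervals $[i/e,(i+1)/e[$, $i\in\ZZ$. As $\Sigma_\gamma(f_0)$ vanishes on all but finitely many of them, it suffices to prove the inequality for a fixed rational $\gamma\notin\frac1e\ZZ$ and all small $s$. Write $\gamma=a+p-1$ with $p\in\ZZ$ and $a=\ell/k\in{}]0,1[$.

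Suppose that the inequality fails along a sequence $s_j\to0$. Subtracting from $f$ a constant outside a countable set, we may assume that $f_0$ and all the $f_{s_j}$ satisfy the hypothesis made on $Z$ in \S\ref{sectame}. The family
$$
\cY=\{(x,z)\in\cU\times\CC^*\mid z^k=f(x)\}\longrightarrow S
$$
is smooth and affine, and $H^n_c(Y_0)_a\to H^n(Y_0)_a$ is onto by the lemma of \S\ref{sectame}. For large $j$, the proposition of \S\ref{secspec} and the semicontinuity lemma give
$$
\Sigma_\gamma(f_0)=\dim\gr_F^{n-p}H^n(Y_0)_a\leq\dim\gr_F^{n-p}H^n(Y_{s_j})_a=\Sigma_\gamma(f_{s_j}),
$$
a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{And}
M.~T. Anderson, \emph{$L^2$ harmonic forms on complete Riemannian manifolds}, Geometry and analysis on manifolds, Lecture Notes in Math., vol. 1339, Springer, 1988, 1--19.

\bibitem{BN}
M.~Borodzik and A.~N\'emethi, \emph{Spectrum of plane curves via knot theory}, arXiv:1101.5471.

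\bibitem{BNR}
M.~Borodzik, A.~N\'emethi and A.~Ranicki, \emph{On the semicontinuity of the mod 2 spectrum of hypersurface singularities}, arXiv:1210.0798.

\bibitem{Del70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., vol. 163, Springer, 1970.

\bibitem{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem{Katz}
N.~M. Katz, \emph{On the differential equations satisfied by period matrices}, Publ. Math. IH\'ES \textbf{35} (1968), 71--106.

\bibitem{MM}
L.~Maxim and J.~Messina, \emph{On the Hodge theory of fibers of complex polynomial maps}, arXiv:2611.36806.

\bibitem{NS}
A.~N\'emethi and C.~Sabbah, \emph{Semicontinuity of the spectrum at infinity}, Abh. Math. Sem. Univ. Hamburg \textbf{69} (1999), 25--35; arXiv:math/9805086.

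\bibitem{QZ}
Y.~Qin and D.~Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.

\bibitem{Sab97}
C.~Sabbah, \emph{Monodromy at infinity and Fourier transform}, Publ. RIMS Kyoto Univ. \textbf{33} (1997), 643--685.

\bibitem{Sab06}
C.~Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math. \textbf{63} (2006), 173--226; arXiv:math/9805077.

\bibitem{SY}
C.~Sabbah and J.-D. Yu, \emph{On the irregular Hodge filtration of exponentially twisted mixed Hodge modules}, Forum Math. Sigma \textbf{3} (2015), e9; arXiv:1406.1339.

\bibitem{Ste}
J.~H.~M. Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem{Tim}
K.~Timmerscheidt, \emph{Mixed Hodge theory for unitary local systems}, J. reine angew. Math. \textbf{379} (1987), 152--171.

\bibitem{Var}
A.~N. Varchenko, \emph{On semicontinuity of the spectrum and an upper bound for the number of singular points of projective hypersurfaces}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

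\bibitem{Yu}
J.-D. Yu, \emph{Irregular Hodge filtration on twisted de Rham cohomology}, Manuscripta Math. \textbf{144} (2014), 99--133; arXiv:1203.2338.

\end{thebibliography}

\end{document}
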